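\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mr}{M_{m,n}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Improving Dirichlet's theorem in an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A norm $\nu$ on $\R^{m+n}$ and a choice of weights $\omega$ determine a set $\DI_{\nu,\omega}$ of Dirichlet improvable $m\times n$ matrices. Kleinbock and Rao proved that it has full Hausdorff dimension when $m=n=1$, and for some norms with well understood densest lattice packings, and they expected this in general. We prove that $\DI_{\nu,\omega}$ is hyperplane absolute winning for all dimensions, norms and weights. Their other expectation was that Dirichlet's theorem always holds with the critical constant itself. We show that this is false in every dimension, but true outside countably many affine subspaces of codimension $\max(m,n)$. The proofs rest on a trace inequality for pairs of critical lattices. It also shows that the critical locus of any symmetric convex body in $\R^d$ has dimension at most $d(d-1)/2$, which is sharp.
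\end{abstract}

\maketitle

\section{Introduction}

Let $d=m+n$, and let $\omega=(\alpha,\beta)\in\R_+^m\times\R_+^n$ be weights with $\sum\alpha_i=\sum\beta_j=1$. We number the coordinates so that $\alpha_1=\max\alpha_i$ and $\beta_n=\max\beta_j$. By the weighted form of Dirichlet's theorem, for every real matrix $A\in\mr$ and every $T>1$ the system
\[
|(Aq+p)_i|\le T^{-\alpha_i}\quad(1\le i\le m),\qquad |q_j|<T^{\beta_j}\quad(1\le j\le n)
\]
has a solution $p\in\Z^m$, $q\in\Z^n\sm\{0\}$. Davenport and Schmidt \cite{DS}, working with equal weights, asked when $T^{-1}$ can be replaced by $cT^{-1}$ with $c<1$ for all large $T$. They showed that this is possible for badly approximable matrices. With weights, these form the set $\BA_\omega$ of those $A$ for which $\max_i|(Aq+p)_i|^{1/\alpha_i}\max_j|q_j|^{1/\beta_j}$ is bounded away from zero over all such $p,q$.

The same problem for other norms was taken up in \cite{AD,KR1,KR2,KR3}. Put $G=\SL_d(\R)$, and let $X$ be the space of unimodular lattices in $\R^d$. For a norm $\nu$ on $\R^d$, with open balls $B_\nu(r)$, set
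\[
\lambda_\nu(\Lambda):=\min_{v\in\Lambda\sm\{0\}}\nu(v),\qquad r_\nu:=\max_X\lambda_\nu,\qquad
\cL_\nu:=\{\Lambda\in X:\lambda_\nu(\Lambda)=r_\nu\}.
\]
The number $r_\nu$ is the \textit{critical radius}. The compact set $\cL_\nu$ is the \textit{critical locus}; its elements give the densest lattice packings by $\nu$-balls. Write
\[
u_A:=\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix},\qquad \Lambda_A:=u_A\Z^d .
\]
Let $\D_{\nu,\omega}(c)$ be the set of $A$ such that
\[
\Lambda_A\cap\diag\big((c/T)^{\alpha_1},\dots,(c/T)^{\alpha_m},T^{\beta_1},\dots,T^{\beta_n}\big)B_\nu(r_\nu)\ne\{0\}
\]
for all large $T$. For $c>1$ it is all of $\mr$. The set of \textit{Dirichlet improvable} matrices is $\DI_{\nu,\omega}:=\bigcup_{0<c<1}\D_{\nu,\omega}(c)$, and it always has measure zero \cite{KR2}. Two basic questions remain:
\begin{enumerate}
\item[(a)] Does $\DI_{\nu,\omega}$ have full Hausdorff dimension in every open set? Is it winning?
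\item[(b)] Is $\D_{\nu,\omega}(1)$ all of $\mr$?
\end{enumerate}
Kleinbock and Rao posed the first half of (a), and (b), in \cite{KR2}, and expected both to hold in general. They proved that $\DI_{\nu,\omega}$ is winning for $d=2$ \cite{KR1}. In higher dimensions they obtained full dimension for the supremum norm, the Euclidean norm, certain cylindrical norms on $\R^3$, and norms with finite critical locus \cite{KR2}. They verified (b) for a similar list. Each case uses a description of $\cL_\nu$, often combined with the transversality theorem of \cite{AGK}. No such description exists for a general norm. Already in the plane, $\cL_\nu$ can have fractional dimension \cite{KRSa}.

Both questions concern the flow
\[
g_t:=\diag\big(e^{\alpha_1t},\dots,e^{\alpha_mt},e^{-\beta_1t},\dots,e^{-\beta_nt}\big)
\]
on $X$. We call $\{g_t\Lambda_A:t>0\}$ the \textit{trajectory} of $A$. Its limit points are always taken as $t\to+\infty$.

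\begin{prop}[\cite{K,KR2}]\label{dani}
Let $A\in\mr$.
\begin{enumerate}
\item[(i)] $A\in\BA_\omega$ if and only if its trajectory is precompact.
\item[(ii)] $A\notin\D_{\nu,\omega}(1)$ if and only if $g_t\Lambda_A\in\cL_\nu$ for an unbounded set of $t>0$.
\item[(iii)] If the trajectory has no limit point in $\cL_\nu$, then $A\in\DI_{\nu,\omega}$.
\end{enumerate}
\end{prop}

Part (i) is \cite[Theorem 2.5]{K}, and (ii) is the definition with $T=e^t$. In (iii), Mahler's criterion gives $r<r_\nu$ with $\lambda_\nu(g_t\Lambda_A)<r$ for all large $t$, and $\diag(c^{\alpha_1},\dots,c^{\alpha_m},1,\dots,1)B_\nu(r_\nu)$ contains $B_\nu(r)$ once $c$ is close to $1$.

Our main theorem answers (a). It uses the hyperplane absolute winning (HAW) property, which implies winning in the sense of Schmidt and is recalled in \S\ref{games}.

\begin{thm}\label{main}
For all $m,n$, all weights $\omega$ and every norm $\nu$ on $\R^d$, the set of $A\in\mr$ whose trajectory is precompact and has no limit point in $\cL_\nu$ is HAW. In particular, $\DI_{\nu,\omega}\cap\BA_\omega$ is HAW.
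\end{thm}

The standard properties of HAW sets \cite{BFKRW} then give:

\begin{cor}\label{countable}
For any sequences of norms $\nu_i$, weights $\omega_i$ and $C^1$ diffeomorphisms $f_i$ of $\mr$, the set $\bigcap_i f_i(\DI_{\nu_i,\omega_i}\cap\BA_{\omega_i})$ has full Hausdorff dimension in every nonempty open set. It also has full dimension in the support of every Ahlfors regular absolutely decaying measure.
\end{cor}

\begin{rem}
Wu \cite{Wu} recently proved that $\BA_\omega$ is HAW. This gives Theorem \ref{main} whenever no precompact trajectory accumulates on $\cL_\nu$, as for the supremum norm. However, Kleinbock and Rao \cite{KR3} showed that for $d=2$ the difference $\BA_\omega\sm\DI_{\nu,\omega}$ is either empty or of full dimension, and that the second case occurs for the Euclidean norm; see also \cite{EKR}. By Theorem \ref{main}, this difference is never winning. Countability is needed in Corollary \ref{countable}, because only singular matrices are improvable in all norms \cite{KR2}.
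\end{rem}

For simultaneous approximation, the method also works on submanifolds.

\begin{thm}\label{manifolds}
Let $n=1$, let $\Omega\subset\R^k$ be open, and let $f=(f_1,\dots,f_m):\Omega\to\R^m$ be $C^1$. For every $\nu$ and $\omega$, the set
\[
\{x\in\Omega:\nabla f_1(x)\ne0,\ f(x)\in\BA_\omega\sm\DI_{\nu,\omega}\}
\]
has HAW complement in $\R^k$. If $\Omega$ is connected, $f$ is analytic, $f_1$ is nonconstant and $f^{-1}(\BA_\omega)$ is HAW on $\Omega$, then $f^{-1}(\DI_{\nu,\omega}\cap\BA_\omega)$ is HAW on $\Omega$.
\end{thm}

The last hypothesis is known for nondegenerate analytic curves \cite{BNY2} and manifolds \cite{DaS}. Next, the answer to (b) is negative, although the exceptions are few.

\begin{thm}\label{exact}
Let $m,n$ and $\omega$ be arbitrary.
\begin{enumerate}
\item[(i)] For every norm $\nu$, the complement of $\D_{\nu,\omega}(1)$ lies in a countable union of affine subspaces of codimension $\max(m,n)$. In particular, it is at most countable if $\min(m,n)=1$.
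\item[(ii)] If the trajectory of $A$ is dense, then there are $C^\infty$ norms $\nu$, arbitrarily close to the Euclidean norm, with $A\notin\D_{\nu,\omega}(1)$.
\end{enumerate}
\end{thm}

The hypothesis of (ii) holds for almost every $A$ \cite{KSW}. Our last result belongs to the geometry of numbers.

\begin{thm}\label{locus}
For every norm $\nu$ on $\R^d$, the critical locus is a finite union of Lipschitz images of bounded subsets of $\R^{d(d-1)/2}$. In particular, $\dim\cL_\nu\le d(d-1)/2$.
\end{thm}

Equality holds for the Euclidean norm, whose critical locus is invariant under rotations. The bound is the one suggested by Swinnerton-Dyer's theorem \cite{SD} that a critical lattice has at least $d(d+1)/2$ pairs of points on the boundary of the ball. As in his argument, we use that $\tr Y^2>0$ for nonzero symmetric $Y$.

The common source of these results is the following observation. If $h\in G$ carries the shortest vectors of one critical lattice to those of another, then $\tr h\le d$, and $d-\tr h$ bounds certain linear functions of $h-I$. On the other hand, the matrices $g_\tau u_B$, which relate points of different trajectories, have trace at least $d$. So two trajectories can come close to $\cL_\nu$ with the same shortest integer vectors only at nearly the same time, and only if the two matrices nearly satisfy a linear equation. This equation is nontrivial unless the critical lattice has a nonzero vector in the hyperplane $\{v_d=0\}$. Such lattices are excluded by the method of \cite{Wu}.

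\smallskip
In \S\ref{contact} we prove the trace inequality and Theorem \ref{locus}. Theorem \ref{exact} is proved in \S\ref{hits}. We collect tools for proving the winning property in \S\ref{games}, and apply them to Theorems \ref{main} and \ref{manifolds} in \S\ref{avoid}. Some open questions are listed at the end.

\section{Contact vectors and the size of a critical locus}\label{contact}

We scale $\nu$ so that $r_\nu=1$. We also rescale time: from now on the weights are divided by $\alpha_1+\beta_n$, so that $\alpha_1+\beta_n=1$ and $\sum\alpha_i=\sum\beta_j$. Let $\chi$ be the smallest weight. Put
\[
Y_t(A):=g_t(u_A-I)g_{-t}.
\]
This $d\times d$ matrix has entries $e^{(\alpha_i+\beta_j)t}A_{ij}$ in its upper right block and zeros elsewhere. Since $\tau\mapsto\tr g_\tau$ is strictly convex with minimum $d$ at $\tau=0$, we have
\begin{equation}\label{flowtrace}
\tr\big(g_\tau(I+Y_t(A))\big)=\tr g_\tau\ge d+c\tau^2\qquad(\tau\in\R)
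\end{equation}
for some $c>0$. We write $\|\cdot\|$ for Euclidean norms of vectors, multivectors and matrices, and we identify $\R^m$ with the span of $e_1,\dots,e_m$. Implied constants may depend on $\nu$, $\omega$ and the data fixed at the start of a proof.

The \textit{contact set} of $\Lambda\in\cL_\nu$ is $S(\Lambda):=\{v\in\Lambda:\nu(v)=1\}$. Its cardinality is bounded, since $\cL_\nu$ is compact. The next lemma is the classical first order condition for a densest lattice packing, a weak form of Voronoi's eutaxy; compare \cite{Gr}.

\begin{lem}\label{balance}
For every $\Lambda\in\cL_\nu$ there are linear functionals $\xi_v$, $v\in S(\Lambda)$, such that
\begin{equation}\label{eutaxy}
|\xi_v(w)|\le\xi_v(v)\,\nu(w)\quad\text{and}\quad\sum_{v\in S(\Lambda)}\xi_v(w)\,v=w\qquad\text{for all }w\in\R^d.
\end{equation}
Moreover, $\sum_v\xi_v(Yv)=\tr Y$ for every $d\times d$ matrix $Y$, and $0\le\xi_v(v)\le d$.
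\end{lem}

\begin{proof}
For each $v\in S(\Lambda)$ choose a functional $\ell_v\le\nu$ with $\ell_v(v)=1$. Suppose that $\ell_v(Yv)\ge0$ for all $v\in S(\Lambda)$, and let $s>0$ be small. For contact vectors we have $\nu(v+sYv)\ge\ell_v(v+sYv)\ge1$. The norms of the other nonzero vectors of $\Lambda$ exceed $1$ by a definite amount. Hence $(I+sY)\Lambda$ has no nonzero vector in $B_\nu(1)$. As $r_\nu=1$, its covolume $\det(I+sY)$ is at least $1$. Letting $s\to0$ gives $\tr Y\ge0$.

By Farkas' lemma there are $c_v\ge0$ with $\tr Y=\sum_vc_v\ell_v(Yv)$ for all $Y$. Put $\xi_v=c_v\ell_v$. Matrices $Y$ of rank one give the identity in \eqref{eutaxy}, and $Y=I$ gives $\sum_v\xi_v(v)=d$.
\end{proof}

We fix such functionals for each critical lattice.

\begin{prop}[Trace inequality]\label{trace}
Let $\Lambda\in\cL_\nu$, and let $h\in G$ satisfy $\nu(hv)\le1$ for all $v\in S(\Lambda)$. Then $\tr h\le d$, and
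\[
0\le\xi_v(v-hv)\le d-\tr h\qquad\text{for all }v\in S(\Lambda).
\]
\end{prop}

\begin{proof}
By \eqref{eutaxy}, $\xi_v(hv)\le\xi_v(v)$. So the numbers $\xi_v(v-hv)$ are nonnegative, and their sum is $\tr(I-h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locus}]
By compactness it is enough to work in a chart $Y\mapsto\exp(Y)\Lambda_0$, where $\tr Y=0$, $\|Y\|<\eta$ and $\eta$ is small. If $\exp(Y)\Lambda_0$ is critical, its contact set is $\exp(Y)S$ for one of finitely many sets $S\subset\Lambda_0$. Let $Y,Y'$ correspond to the same $S$, and write $h=\exp(Y')\exp(-Y)=\exp(W)$. Then $\tr W=0$ and $W=Y'-Y+O(\eta\|Y'-Y\|)$. Proposition \ref{trace} gives
\[
d\ge\tr h=d+\tfrac12\tr W^2+O(\|W\|^3).
\]
For small $\eta$ it follows that $\tr\big((Y'-Y)^2\big)\le\frac35\|Y'-Y\|^2$. If $P$ and $Q$ are the symmetric and skew parts of $Y'-Y$, this reads
\[
\|P\|^2-\|Q\|^2\le\tfrac35\big(\|P\|^2+\|Q\|^2\big),
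\]
that is, $\|P\|\le2\|Q\|$. Hence the set of $Y$ corresponding to $S$ is the graph of a Lipschitz map defined on a bounded set of skew matrices.
\end{proof}

\section{Trajectories which meet the critical locus}\label{hits}

\begin{proof}[Proof of Theorem \ref{exact}(i)]
We first claim that if $t$ is large and $\Lambda=g_t\Lambda_A\in\cL_\nu$, then the linear functionals
\begin{equation}\label{functionals}
B\mapsto\xi_v\big(Y_t(B)v\big),\qquad v\in S(\Lambda),
\end{equation}
on $\mr$ span a space of dimension at least $\max(m,n)$. Up to the change of variable $B\mapsto Y_t(B)$, they are the tensors $\xi_v|_{\R^m}\otimes\bar v$, where $\bar v\in\R^n$ consists of the last $n$ coordinates of $v$.

Nonzero vectors of $\Lambda\cap\R^m$ have length at least $e^{\chi t}$, so $\bar v\ne0$ for all contact vectors when $t$ is large. By \eqref{eutaxy} the restrictions $\xi_v|_{\R^m}$ span the dual of $\R^m$. This gives $m$ independent tensors.

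Now let $V$ be the span of the contact vectors with $\xi_v|_{\R^m}\ne0$. By \eqref{eutaxy}, $V\supset\R^m$. Let $w$ be the wedge product of a basis of $V$ made of contact vectors, so that $\|w\|\ll1$. If $V\ne\R^d$, then $\|g_{-t}w\|\ll e^{-\chi t}$, because $w$ is divisible by $e_1\wedge\dots\wedge e_m$ and has degree less than $d$. But $g_{-t}w$ is a nonzero element of an exterior power of $\Lambda_A$, and the lattices $\Lambda_A$ form a compact set. So $V=\R^d$ for large $t$. The corresponding vectors $\bar v$ then span $\R^n$, which gives $n$ independent tensors. This proves the claim, with a threshold for $t$ independent of $A$.

Fix a finite set $S\subset\Z^d$. Consider the pairs $(t,A)$, with $t$ above the threshold, for which $g_t\Lambda_A$ is critical with contact set $g_tu_AS$. If $(t,A)$ and $(t',A')$ are two of them, Proposition \ref{trace} applies to $g_t\Lambda_A$ and
\[
h=g_{t'-t}\big(I+Y_t(A'-A)\big).
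\]
By \eqref{flowtrace} we get $t'=t$ and $\tr h=d$. Hence all the functionals \eqref{functionals} vanish at $A'-A$. So the matrices belonging to $S$ lie in one affine subspace of codimension $\max(m,n)$. There are countably many $S$, and Proposition \ref{dani}(ii) finishes the proof.
\end{proof}

For part (ii) we start from a norm with infinitely many critical lattices, which can be moved one at a time.

\begin{proof}[Proof of Theorem \ref{exact}(ii)]
Let $|\cdot|$ be the multiple of the Euclidean norm with critical radius $1$. It has finitely many critical lattices up to isometry, by the work of Korkine--Zolotarev and Voronoi (see \cite{GL}). So the inner products of two contact vectors of such a lattice, equal or not, lie in a finite set $\Pi$. Fix a critical lattice $\Lambda_0$, with contact set $S$. Choose $k_0=I$ and rotations $k_j\to I$ such that $\langle x,y\rangle\notin\Pi$ whenever $x\in k_iS$, $y\in k_jS$ and $i\ne j$. This is possible because each $k_j$ has to avoid finitely many proper analytic subsets of $\SO(d)$.

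The sets $k_jS$ are disjoint, and their union $T$ is compact and accumulates only on $S$. For $j\ge1$ choose closed symmetric cones $U_j$, pairwise meeting only at $0$, such that $U_j$ is a neighborhood of $k_jS$ and $U_j\cap T=k_jS$. Let $\varphi_j$ be even, smooth and homogeneous of degree $0$ on $\R^d\sm\{0\}$, supported in $U_j$, and equal to $1$ near $k_jS$.

An even function which is homogeneous of degree $1$ and $C^2$-close to $|\cdot|$ on the unit sphere is a norm. All our functions will be of this kind. Put $\nu_0(x)=\big(1-\rho(x/|x|)\big)|x|$, where $\rho\ge0$ is smooth, even, $C^2$-small, and has zero set $T$. Then $\nu_0\le|\cdot|$ and $r_{\nu_0}=1$. The critical lattices of $\nu_0$ are the Euclidean ones whose contact set lies in $T$, and for small $\rho$ their contact sets are unchanged. By the choice of the $k_j$, each of these contact sets lies in a single $k_jS$. Thus $\nu_0$ satisfies the case $i=0$ of the following condition.
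\begin{itemize}
\item[$(*_i)$] We have $r_{\nu_i}=1$. For each $j>i$, the lattice $k_j\Lambda_0$ is critical for $\nu_i$ with contact set $k_jS$, and the contact set of any critical lattice either lies in $k_jS$ or misses $U_j$.
\end{itemize}
Given $\nu_{i-1}$ satisfying $(*_{i-1})$, and $h\in G$ close to $I$, put
\[
\nu_i:=\nu_{i-1}+\varphi_i\cdot(\nu_{i-1}\circ h^{-1}-\nu_{i-1}).
\]
Let $\Lambda_*\in\cL_{\nu_{i-1}}$. For $\Lambda$ near $\Lambda_*$ and $h$ near $I$, the shortest vectors of $\Lambda$ for each of $\nu_{i-1}$, $\nu_{i-1}\circ h^{-1}$ and $\nu_i$ are close to contact vectors of $\Lambda_*$. So on a neighborhood of $\Lambda_*$, for all $h$ close enough to $I$, one of the following holds:
\begin{itemize}
\item these vectors lie outside $U_i$, and $\lambda_{\nu_i}(\Lambda)=\lambda_{\nu_{i-1}}(\Lambda)$;
\item these vectors lie where $\varphi_i=1$, and $\lambda_{\nu_i}(\Lambda)=\lambda_{\nu_{i-1}}(h^{-1}\Lambda)$.
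\end{itemize}
Cover $\cL_{\nu_{i-1}}$ by finitely many such neighborhoods, including the one of $k_i\Lambda_0$. Outside their union $\lambda_{\nu_{i-1}}$ is bounded away from $1$, so $\lambda_{\nu_i}<1$ there if $h$ is close to $I$. We conclude that $r_{\nu_i}=1$ and that $hk_i\Lambda_0$ is critical, with contact set in $U_i$. The old critical lattices whose contact sets miss $U_i$ remain critical, with the same contact sets. Every other critical lattice of $\nu_i$ has its contact set in $U_i$. In particular, $(*_i)$ holds.

Since the trajectory of $A$ is dense, we can choose $h$ as close to $I$ as we like with $hk_i\Lambda_0=g_{t_i}\Lambda_A$ and $t_i>i$. Choose it so that $\nu_i-\nu_{i-1}$ has $C^{i+1}$ norm at most $2^{-i}\eta$ on the sphere, where $\eta$ is small and fixed. Then $\nu_i$ converges to a smooth norm $\nu$. The lattice $g_{t_i}\Lambda_A$ is critical for every $\nu_j$ with $j\ge i$. In the limit, $\lambda_\nu\le1$ on $X$, with equality at every $g_{t_i}\Lambda_A$. By Proposition \ref{dani}(ii), $A\notin\D_{\nu,\omega}(1)$.
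\end{proof}

\section{A criterion for the winning property}\label{games}

The hyperplane absolute game on $\R^k$ was introduced in \cite{BFKRW}. Bob picks $\vartheta\in(0,1/3)$ and a closed ball $B_0$. When he has played a ball $B_i$ of radius $\rho_i$, Alice deletes a neighborhood of an affine hyperplane of radius at most $\vartheta\rho_i$. Bob then picks a ball $B_{i+1}$ of radius at least $\vartheta\rho_i$ in what is left of $B_i$. A set is \textit{HAW} if Alice can force $\bigcap B_i$ to meet it, and \textit{HAW on} an open set $\Omega$ if she can do so whenever $B_0\subset\Omega$. The HAW property is preserved by countable intersections and by $C^1$ diffeomorphisms.

Call a nonzero measure $\mu$ on $\R^k$ with compact support $K$ \textit{admissible} if it is Ahlfors regular and absolutely decaying. This means that there are $a,\gamma_0>0$ with
\begin{equation}\label{admissible}
\mu\big(B(x,r)\big)\asymp r^a,\qquad
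\mu\big(\{y\in B(x,r):\dist(y,H)<\tau r\}\big)\ll\tau^{\gamma_0}\mu\big(B(x,r)\big)
\end{equation}
for all $x\in K$, $\tau>0$, affine hyperplanes $H$ and small $r$. By compactness, \eqref{admissible} then holds for $r$ in any bounded range. Balls $B(x,r)$ are open.

\begin{thm}[\cite{BNY1}, Proposition 11]\label{criterion}
A Borel subset of $\R^k$ which meets the support of every admissible measure is HAW.
\end{thm}

We find points of $K$ with a variant of the generalized Cantor sets of \cite{BV}.

\begin{lem}\label{survive}
For each admissible $\mu$ there is $c_0>0$ with the following property. For every integer $q\ge1$, let $O_q$ be a relatively open subset of $K$ which is a finite union of sets $O_{q,i}$. Suppose that there are integers $1\le\ell_{q,i}\le q$ and numbers $\varepsilon_{q,i}\ge0$ such that, for every $x\in O_{q,i}$, the ball $B=B(x,e^{\ell_{q,i}-q})$ satisfies
\begin{equation}\label{thin}
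\mu\big(\{y\in B:\dist(y,O_{q,i})<e^{-q}\}\big)\le\varepsilon_{q,i}\,\mu(B).
\end{equation}
Suppose also that for some $\eta>0$ and all $q$,
\begin{equation}\label{budget}
\sum_i\varepsilon_{q,i}\,e^{\eta\ell_{q,i}}\le c_0(1-e^{-\eta}).
\end{equation}
Then the sets $O_q$ do not cover $K$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.1]{KRSu}, after reindexing, $K$ has nested finite Borel partitions into \textit{cubes of level} $q=0,1,\dots$, such that a cube $Q$ of level $q$ has diameter less than $e^{-q}$ and contains a ball of $K$ of radius $\gg e^{-q}$. By \eqref{admissible} there is $c_0>0$ with $\mu(Q)\ge c_0\,\mu(B(x,e^{-q}))$ for all $x\in Q$.

Put $K_0=K$, and obtain $K_q$ from $K_{q-1}$ by removing the cubes of level $q$ which meet $O_q$. We show by induction that $\mu(K_q)\ge e^{-\eta}\mu(K_{q-1})$. A cube removed because of $O_{q,i}$ lies in a cube $Q\subset K_{q-\ell_{q,i}}$ of level $q-\ell_{q,i}$ which meets $O_{q,i}$. Apply \eqref{thin} at a point of $Q\cap O_{q,i}$. It shows that the cubes in $Q$ removed because of $O_{q,i}$ have total measure at most $\varepsilon_{q,i}\mu(Q)/c_0$. By the induction hypothesis and \eqref{budget},
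\begin{align*}
\mu(K_{q-1}\sm K_q)&\le c_0^{-1}\sum_i\varepsilon_{q,i}\,\mu(K_{q-\ell_{q,i}})\\
&\le c_0^{-1}\sum_i\varepsilon_{q,i}\,e^{\eta\ell_{q,i}}\mu(K_{q-1})\le(1-e^{-\eta})\mu(K_{q-1}).
\end{align*}
So every $K_q$ is nonempty. A point of $\bigcap_q\overline{K_q}$ lies in none of the open sets $O_q$.
\end{proof}

We also need quantitative nondivergence. Let $\delta(\Lambda)$ be the Euclidean length of a shortest nonzero vector of $\Lambda$.

\begin{prop}[cf.\ \cite{KLW}]\label{nondiv}
Let $\mu$ be an admissible measure on $\mr$. There is $\gamma>0$ such that the following holds for every $g\in G$ and every ball $B$ of radius at most $1$ centered in $K$. If
\begin{equation}\label{big}
\sup_{A\in B}\|gu_Aw\|\ge1\quad\text{for all nonzero decomposable }w\in\textstyle\bigwedge^j\Z^d,\ 0<j<d,
\end{equation}
then $\mu(\{A\in B:\delta(g\Lambda_A)<\tau\})\ll\tau^\gamma\mu(B)$ for all $\tau>0$, uniformly in $g$ and $B$.
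\end{prop}

\begin{proof}
For polynomials $P$ of bounded degree, and balls $B'$ of bounded radius centered in $K$, there is $\gamma>0$ with
\begin{equation}\label{good}
\mu\big(\{x\in B':|P(x)|<\tau\sup\nolimits_{B'}|P|\}\big)\ll\tau^\gamma\mu(B').
\end{equation}
This is essentially contained in \cite[\S7]{KLW}; here is a short proof by induction on the degree. Rescale so that $B'$ has radius $1$ and $\sup_{B'}|P|=1$. Then the second derivatives of $P$ are $O(1)$ on $2B'$. Let $\tau=\eta^4$ be small. If $\|\nabla P\|\le1/4$ on $B'$, then $|P|\ge1/2$ on $B'$ and we are done. Otherwise, by induction, the set where $\|\nabla P\|<\eta$ has measure $\ll\eta^{\gamma'}\mu(B')$ for some $\gamma'>0$. Cover the rest of $\{|P|<\eta^4\}\cap B'\cap K$ by balls of radius $\eta^2$ centered on it, with bounded overlap. By Taylor's formula, the part of $\{|P|<\eta^4\}$ in each of them is within $O(\eta^3)$ of a hyperplane. By \eqref{admissible} these parts have total measure $\ll\eta^{\gamma_0}\mu(B')$. This proves \eqref{good}.

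Apply \eqref{good} to the polynomials $\|gu_Aw\|^2$. It shows that the functions $A\mapsto\|gu_Aw\|$ are $(C,\gamma)$-good with respect to $\mu$, with uniform constants. Together with \eqref{big}, it also shows that their suprema over $B\cap K$ are at least some fixed $\rho\in(0,1]$. For a doubling measure, these two properties are the hypotheses of \cite[Theorem 4.3]{KLW}. Its conclusion is that the set in question has measure $\ll(\tau/\rho)^\gamma\mu(B)$.
\end{proof}

\section{Trajectories which stay away from the critical locus}\label{avoid}

For $c>0$ define the compact set
\[
Z_c:=\{\Lambda\in\cL_\nu:|v_d|\ge c\text{ for all nonzero }v\in\Lambda\text{ with }\nu(v)<2\}.
\]
A critical lattice with no nonzero vector in the hyperplane $\{v_d=0\}$ belongs to $Z_{1/j}$ for some $j\in\mathbb N$. The trace inequality lets us avoid each of these sets.

\begin{prop}\label{transversal}
Let $c>0$, let $B_0\subset\R^k$ be a closed ball, and let $f$ be a $C^1$ map from a neighborhood of $B_0$ to $\mr$. Assume that either $f$ is the identity map of $\mr$, or $n=1$ and $\nabla f_1\ne0$ on $B_0$. Then the set of $x\in B_0$ for which the trajectory of $f(x)$ has a limit point in $Z_c$ has HAW complement in $\R^k$.
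\end{prop}

\begin{proof}
The complement is Borel. By Theorem \ref{criterion} it suffices to find a point of it in the support $K$ of a given admissible measure $\mu$. We may assume that $K\subset B_0$. In both cases of the hypothesis, for each $x\in B_0$ there is a unit vector $y_x\in\R^k$ such that
\begin{equation}\label{direction}
df_x(y_x)\text{ vanishes outside its last column, and }|df_x(y_x)_{1n}|\gg1.
\end{equation}

Let $\ell$ be a large integer and put $r=e^{-2\ell}$. Implied constants below do not depend on $\ell$. For integers $p\ge p_0(\ell)$, let $O_{p+\ell}$ be the set of $x\in K$ such that
\begin{equation}\label{near}
hg_t\Lambda_{f(x)}\in Z_c\quad\text{for some }t\in[p,p+1]\text{ and some }h\in G\text{ with }\|h-I\|<r.
\end{equation}
This set is relatively open. Put $O_q=\varnothing$ for $q<p_0+\ell$. We claim that if $p_0$ is large and $x_0\in O_{p+\ell}$, then
\[
E:=O_{p+\ell}\cap B(x_0,2e^{-p})
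\]
lies within distance $O(\sqrt r\,e^{-p})$ of the union of $O(1)$ hyperplanes.

For each $x\in E$ fix $t$ and $h$ as in \eqref{near}, and put $M_x=hg_tu_{f(x)}$. For two points $x,x'\in E$, with the obvious notation,
\begin{equation}\label{transition}
H:=M_{x'}M_x^{-1}=h'g_{t'-t}(I+Y)h^{-1},\qquad Y:=Y_t\big(f(x')-f(x)\big).
\end{equation}
Here $\|Y\|\ll e^t\|x'-x\|\ll1$, so $H$ is bounded. Define the \textit{type} of $x$ to be the set $M_x^{-1}S(M_x\Z^d)\subset\Z^d$. Every element $z$ of a type satisfies $\|M_{x_0}z\|\ll1$, and $M_{x_0}\Z^d$ lies in the compact set $\cL_\nu$. So there are $O(1)$ such $z$, and $O(1)$ types.

Fix $x\in E$, put $\Lambda=M_x\Z^d$, and let $x'$ be any point of the same type. Then $H$ maps $S(\Lambda)$ into the unit sphere of $\nu$. By \eqref{flowtrace} and \eqref{transition}, $\tr H=\tr g_{t'-t}+O(r)$. Proposition \ref{trace} and \eqref{flowtrace} now give
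\[
|t'-t|\ll\sqrt r,\qquad 0\le d-\tr H\ll r,\qquad |\xi_v(v-Hv)|\ll r\quad(v\in S(\Lambda)).
\]
The first bound shows that $H=I+Y+O(\sqrt r)$. So the last one gives $|\xi_v(Yv)|\ll\sqrt r$. Since $df$ is uniformly continuous on $B_0$, we have $Y=Y_t(df_x(x'-x))+O(\sqrt r)$ when $p_0$ is large. Hence
\begin{equation}\label{slab}
|\phi_v(x'-x)|\ll\sqrt r\,e^{-p},\qquad\text{where }\ \phi_v(y):=e^{-t}\xi_v\big(Y_t(df_x(y))\,v\big).
\end{equation}
The linear functionals $\phi_v$ do not depend on $x'$. We check that one of them has norm $\gg1$. By \eqref{direction} and $\alpha_1+\beta_n=1$, the matrix $e^{-t}Y_t(df_x(y_x))$ acts by $v\mapsto v_d\,b$, for a vector $b$ with $|b_1|\gg1$. Since $b=\sum_v\xi_v(b)v$ and the sum has $O(1)$ terms, some contact vector has $|\xi_v(b)|\gg1$. As $\Lambda\in Z_c$, it satisfies
\[
|\phi_v(y_x)|=|\xi_v(b)|\,|v_d|\gg1 .
\]
By \eqref{slab}, all points of the type of $x$ lie within $O(\sqrt r\,e^{-p})$ of the hyperplane $x+\ker\phi_v$. This proves the claim.

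Apply Lemma \ref{survive} with $q=p+\ell$, a single piece $O_{q,1}=O_q$, and $\ell_{q,1}=\ell$. Since $\sqrt r\,e^{-p}=e^{-q}$, the claim and \eqref{admissible} give \eqref{thin} with $\varepsilon_{q,1}\ll e^{-\gamma_0\ell}$. So \eqref{budget} holds with $\eta=\gamma_0/2$ once $\ell$ is large. We obtain $x\in K$ whose trajectory eventually avoids a neighborhood of $Z_c$.
\end{proof}

It remains to exclude limit points outside all the sets $Z_c$.

\begin{prop}\label{cone}
There is an HAW set of $A\in\mr$ whose trajectories are precompact and have no limit point containing a nonzero vector $v$ with $v_d=0$.
\end{prop}

Precompactness is the main theorem of \cite{Wu}, and the second property can be extracted from its proof. We give the argument in full because we need the stronger statement. The auxiliary flows, Lemma \ref{wu} and the division into large and small balls are all due to Wu, who builds on \cite{BNY1}.

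For $s=(s_1,s_2)\in\Z_{\ge0}^2$ put $|s|=s_1+s_2$ and
\[
b_s:=e^{(s_1-s_2)/d}\diag(e^{-s_1},1,\dots,1,e^{s_2})\in G.
\]
Conjugation by $b_sg_t$, $t\ge0$, sends $u_A$ to a matrix of the same form. It multiplies each entry of $A$ by at most $e^t$, and the entry $A_{1n}$ by exactly $e^{t-|s|}$. Let $N$ be the matrix $v\mapsto v_de_1$.

\begin{lem}[{\cite[\S4]{Wu}}]\label{wu}
Let $0<j<d$ and $\sigma\in\mathbb N$. Let $w\in\bigwedge^j\R^d$ be nonzero and decomposable, with $\|w\|\le1$ and $\|(I+\frac12e^{2\sigma}N)w\|\le1$. Then one of $\|b_{(\sigma,0)}w\|$ and $\|b_{(0,\sigma)}w\|$ is at most $3e^{-\sigma/d}$.
\end{lem}

\begin{proof}
Let $\iota$ be contraction with $e_d$, and put $x=\|\iota w\|/\|w\|$ and $y=\|e_1\wedge w\|/\|w\|$. Thus $y$ is the distance from $e_1$ to the subspace of $w$. The multivector $\iota w$ is decomposable and lies in that subspace, so $\|e_1\wedge\iota w\|\ge xy\|w\|$. Since $(I+\tau N)w=w+\tau e_1\wedge\iota w$, the hypotheses give $e^{2\sigma}xy\|w\|\le4$. Hence $e^\sigma\min(x,y)\|w\|\le2\|w\|^{1/2}\le2$. Sorting the coordinates of $w$ according to whether they involve $e_d$, or $e_1$, we get
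\[
\|b_{(0,\sigma)}w\|\le e^{-j\sigma/d}(1+e^\sigma x)\|w\|,\qquad
\|b_{(\sigma,0)}w\|\le e^{-(d-j)\sigma/d}(1+e^\sigma y)\|w\|.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
Put $\kappa=\chi/(2d)<1/2$. Let $\mathcal G$ be the Borel set of $A$ for which there are integers $R,t_0$ with
\begin{equation}\label{protected}
\delta(b_sg_t\Lambda_A)\ge\theta_s:=e^{-R-|s|/(2d^2)}\quad\text{for all integers }t\ge t_0\text{ and all }|s|\le\kappa t.
\end{equation}
Let $A\in\mathcal G$. Taking $s=0$ shows that its trajectory is precompact. Any limit point $\Lambda$ satisfies $\delta(b_s\Lambda)\gg_A e^{-|s|/(2d^2)}$ for all $s$. As $b_{(0,\sigma)}$ multiplies the hyperplane $\{v_d=0\}$ by $e^{-\sigma/d}$, the lattice $\Lambda$ has no nonzero vector there. So, by Theorem \ref{criterion}, it suffices to show that $\mathcal G$ meets the support $K$ of a given admissible measure $\mu$.

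\smallskip
\textit{Large balls.} For $0<j<d$, let $\pi$ be the coordinate projection of $\bigwedge^j\R^d$ onto the span of the basis vectors $e_J$ with $J\subset\{1,\dots,m\}$ or $J\supset\{1,\dots,m\}$. On this span $g_t$ expands by at least $e^{\chi t}$. The span also contains every vector fixed by all $u_A$. Indeed, for $i\le m<i'$ the derivation sending $e_{i'}$ to $e_i$ kills such a vector, so its coefficients with $i'\in J$ and $i\notin J$ vanish.

The span of the orbit of a nonzero $w$ under the unipotent group $\{u_A\}$ contains a nonzero fixed vector. So the polynomial $A\mapsto\pi(u_Aw)$ is not identically zero, and $w\mapsto\sup_{\|A\|<1}\|\pi(u_Aw)\|$ is a norm. Also, $b_s^{-1}$ has operator norm at most $e^{d|s|}$ on $\bigwedge^j\R^d$. For $A_0\in K$, nonzero $w\in\bigwedge^j\Z^d$ and $|s|\le\kappa t$, we obtain
\[
\sup_{A\in B(A_0,1)}\|b_sg_tu_Aw\|\gg e^{\chi t-d|s|}\|u_{A_0}w\|\gg e^{\chi t/2}.
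\]
Fix $t_0\ge1$ so that the left side is at least $1$ for $t\ge t_0$.

\smallskip
\textit{Small balls.} Let $R$ be a large integer; implied constants will not depend on it. For $t\ge t_0$, let $O_t$ be the relatively open set of $A\in K$ for which $\delta(b_sg_t\Lambda_A)<\theta_s$ for some $s$ with $|s|\le\kappa t$. Let $O_{t,s}$ consist of those $A$ for which this holds for $s$, but for no $s'$ with $|s|<|s'|\le\kappa t$. Then $O_t=\bigcup_sO_{t,s}$. Put $O_t=\varnothing$ for $t<t_0$, and set
\[
\sigma:=|s|+3d^2R,\qquad
\ell_{t,s}:=\begin{cases}|s|+2\sigma&\text{if }|s|+\sigma\le\kappa t,\\ t&\text{otherwise.}\end{cases}
\]
In both cases $1\le\ell_{t,s}\le t$ and $\ell_{t,s}\le(|s|+\sigma)/\kappa\le3d^2(R+|s|)/\kappa$.

We claim that \eqref{big} holds for $g=b_sg_t$ and $B=B(A_0,e^{\ell_{t,s}-t})$ whenever $A_0\in O_{t,s}$. In the second case this was proved above. In the first case, suppose that \eqref{big} fails for some $w$. Adding $\frac12e^{\ell_{t,s}-t}$ to the $(1,n)$ entry of $A_0$ keeps us in $B$, and multiplies $gu_{A_0}$ on the left by $I+\frac12e^{2\sigma}N$. So Lemma \ref{wu} applies to $gu_{A_0}w$. By Minkowski's theorem, for $s'=s+(\sigma,0)$ or $s'=s+(0,\sigma)$ we get
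\[
\delta(b_{s'}g_t\Lambda_{A_0})\ll e^{-\sigma/d^2}=e^{-R/2}\,\theta_{s'}.
\]
For large $R$ this contradicts $A_0\in O_{t,s}$, since $|s|<|s'|\le\kappa t$. The claim follows.

\smallskip
If $\dist(A,O_{t,s})<e^{-t}$, then $\delta(b_sg_t\Lambda_A)\ll\theta_s$. So Proposition \ref{nondiv} gives \eqref{thin}, with $q=t$ and
\[
\varepsilon_{t,s}\ll\theta_s^\gamma\le e^{-\gamma(R+|s|)/(2d^2)}.
\]
For $\eta=\gamma\kappa/(12d^4)$ we find that
\[
\sum_s\varepsilon_{t,s}\,e^{\eta\ell_{t,s}}\ll\sum_{s\in\Z_{\ge0}^2}e^{-\gamma(R+|s|)/(4d^2)}\ll e^{-\gamma R/(4d^2)}.
\]
Thus \eqref{budget} holds for large $R$, and Lemma \ref{survive} gives a point of $K$ satisfying \eqref{protected}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{transversal} to the identity map, to countably many balls covering $\mr$, and to $c=1/j$ for all $j\in\mathbb N$. Intersect the resulting HAW sets with the one from Proposition \ref{cone}. For $A$ in this HAW set the trajectory is precompact. A limit point in $\cL_\nu$ would have no nonzero vector with $v_d=0$. It would therefore lie in some $Z_{1/j}$, which is excluded. The last assertion follows from Proposition \ref{dani}.
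\end{proof}

\begin{proof}[Proof of Theorem \ref{manifolds}]
Suppose that $f(x)\in\BA_\omega\sm\DI_{\nu,\omega}$. By Proposition \ref{dani}, its trajectory is precompact and has a limit point $\Lambda\in\cL_\nu$. Then the whole orbit $\{g_t\Lambda:t\in\R\}$ is precompact. Since $n=1$, the hyperplane $\{v_d=0\}$ is contracted by $g_t$ as $t\to-\infty$, so it contains no nonzero vector of $\Lambda$. Thus $\Lambda\in Z_{1/j}$ for some $j$. The open set $\{\nabla f_1\ne0\}$ is a countable union of closed balls, and the first assertion follows from Proposition \ref{transversal}.

If $f_1$ is analytic and nonconstant on the connected set $\Omega$, then $\{\nabla f_1=0\}$ lies in a countable union of compact pieces of analytic hypersurfaces. The complement of such a piece is HAW, since Alice can delete a neighborhood of a tangent hyperplane once Bob's balls are small. Intersecting all these HAW sets with $f^{-1}(\BA_\omega)$ gives the second assertion.
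\end{proof}

\section{Further questions on improvability and critical loci}

Our arguments leave the following questions open.
\begin{enumerate}
\item[(c)] Is the complement of $\D_{\nu,\omega}(1)$ at most countable when $\min(m,n)>1$ as well?
\item[(d)] For $n>1$, on which submanifolds of $\mr$ is $\DI_{\nu,\omega}$ winning for every norm?
\end{enumerate}
Both depend on understanding the nilpotent matrices $Y$ with $\xi_v(Yv)=0$ for all contact vectors $v$. If $Yv=\phi(v)b$ has rank one, then \eqref{eutaxy} shows that the contact vectors with $\xi_v(b)\ne0$ span a rational subspace which contains $b$ and lies in $\ker\phi$. We know of no analogous constraint in higher rank.

Finally, Kleinbock and Rao \cite{KR3} asked about the differences $\DI_{\nu,\omega}\sm\BA_\omega$ and $\DI_{\nu_1,\omega}\sm\DI_{\nu_2,\omega}$. Moshchevitin and Shulga \cite{MS} studied them for $\ell^p$ norms in the plane. By Theorem \ref{main} these sets are never winning, so their dimension in general has to be found by other means.

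\end{document}
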